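\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{\bfseries\boldmath A short proof of the optimal coloring bound for
$\{\mathrm{cap},\mathrm{even\ hole}\}$-free graphs with no short odd holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{hole} is a chordless cycle on four or more vertices, and a \emph{cap}
consists of a hole and one further vertex whose neighbors on the hole are the
two ends of an edge. Answering a question of Chen, Xu, and Xu, Liu, Sun, and
Wang, and also Deng and Zhu, showed that for $q\geq3$ a
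$\{\mathrm{cap},\mathrm{even\ hole}\}$-free graph $G$ with no odd hole of length
at most $2q-1$ satisfies
\[
\chi(G)\leq\left\lceil\frac{2q+1}{2q}\omega(G)\right\rceil .
\]
We give a short proof. The known structure theorems reduce the problem to a
clique blowup of a triangle-free graph. We map that graph to the Kneser graph
$K(2q+1,q)$, ignoring the sizes of the cliques, and then accommodate all the
sizes at once by an explicit rule. The proof also covers $q=2$, which is the
$\lceil\frac54\omega\rceil$ theorem of Chen, Xu, and Xu, and it gives the exact
maximum of $\chi$ for each value of $\omega$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, without loops or multiple edges. We write $[k]$
for $\{1,\ldots,k\}$, and $\chi(G)$ and $\omega(G)$ for the chromatic number and
the clique number of $G$. A graph is \emph{$\mathcal F$-free} if none of its
induced subgraphs is isomorphic to a member of $\mathcal F$. A function $f$ is a
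\emph{$\chi$-binding function} for a class of graphs if $\chi(G)\leq
f(\omega(G))$ throughout the class. The survey~\cite{SS20} describes what is
known about such functions.

Many of the classes studied in this area are defined by restricting the
\emph{holes}, that is, the induced cycles on four or more vertices. Graphs
without holes satisfy $\chi=\omega$, by a theorem of Dirac~\cite{Dir61}. When
only the even holes are forbidden, a theorem of Chudnovsky and
Seymour~\cite{CS23} gives $\chi\leq2\omega-1$, and Huang, Zhou, and
Chang~\cite{HZC26} conjecture that $\chi\leq\lceil\frac54\omega\rceil$.

A \emph{cap} consists of a hole and one further vertex whose neighbors on the
hole are the two ends of an edge. Cameron, da Silva, Huang, and
Vu\v{s}kovi\'c~\cite{CSHV18} described the structure of
$\{\mathrm{cap},\mathrm{even\ hole}\}$-free graphs and deduced
$\chi\leq\frac32\omega$ for them. Chen, Xu, and Xu~\cite{CXX} lowered the bound
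to $\lceil\frac54\omega\rceil$, and to $\lceil\frac76\omega\rceil$ in the absence
of $5$-holes. They asked whether the pattern continues.

\begin{problem}[Chen--Xu--Xu~\cite{CXX}]
For $q\geq3$, is $\lceil\frac{2q+1}{2q}\omega\rceil$ a $\chi$-binding function
for the $\{\mathrm{cap},\mathrm{even\ hole}\}$-free graphs with no odd hole of
length at most $2q-1$?
\end{problem}

Liu, Sun, and Wang~\cite{LSW26} and Deng and Zhu~\cite{DZ26} showed that the
answer is yes. We give a simpler proof of their theorem, which includes the case
$q=2$ of~\cite{CXX} at no extra cost.

\begin{theorem}\label{thm:main}
For every integer $q\geq2$, each $\{\mathrm{cap},\mathrm{even\ hole}\}$-free
graph $G$ with no odd hole of length at most $2q-1$ satisfies
\[
\chi(G)\leq\left\lceil\frac{2q+1}{2q}\omega(G)\right\rceil .
\]
For each $q$, equality holds for graphs with arbitrarily large clique number.
\end{theorem}

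Like the proofs in~\cite{CXX,DZ26,LSW26}, ours starts from two structure
theorems~\cite{CSHV18,CCKV00}. They reduce the problem to a graph obtained from
a triangle-free graph $F$ by replacing vertices with cliques, where $F$ is built
from a hole by adding ears. The main work in~\cite{DZ26,LSW26} is then to extend
a coloring across an ear whose cliques have arbitrary sizes. Both papers prove a
precoloring extension lemma for weighted paths, and then find a color set that
meets the conditions of two such paths at once. This takes a system of
inequalities that relies on $q\geq3$. Blowups of odd cycles are treated
separately.

We never extend a coloring with unequal clique sizes. Instead we give every
vertex of $F$ exactly $q$ out of $2q+1$ colors. The only condition along an ear
is then that certain consecutive color sets be different, so a greedy choice
works. The clique sizes enter afterwards, through Lemma~\ref{lem:resize}, which
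holds for every graph and has a proof of a few lines.

Both steps have precedents. Ear extensions with $q$ out of $2q+1$ colors occur,
for $q=2,3$, inside the case analysis of~\cite{CXX}, which also contains a
reduction to bounded clique number. Homomorphisms to $K(2q+1,q)$ under an odd
girth condition are known for other classes, such as $K_4$-minor-free
graphs~\cite{BFN17}. Passing from equal to arbitrary sizes is a familiar step in
channel assignment: it is done fractionally in Gerke and McDiarmid's work on the
imperfection ratio~\cite{GM01}, and up to an additive constant for triangle-free
hexagonal graphs in~\cite{Hav01,SSZ12}. Lemma~\ref{lem:resize} loses nothing in
this passage. Its rule adapts the borrowing of colors from the far end of a
palette, as in~\cite{NS01}, and it generalizes Stahl's homomorphism
$K(n,m)\to K(n-2,m-1)$~\cite{Sta76}.

Section~\ref{sec:prelim} states the two structure theorems, and
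Section~\ref{sec:coloring} contains the coloring argument. In
Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}, together with a small
refinement for odd clique numbers.

\section{Preliminaries}\label{sec:prelim}

A \emph{clique cutset} of $G$ is a clique $K$, possibly empty, such that $G-K$
is disconnected. A vertex is \emph{universal} if it is adjacent to all other
vertices. A \emph{clique blowup} of $F$ is formed by replacing each vertex $v$
with a clique, the \emph{bag} of $v$. Two bags are completely joined if their
vertices are adjacent in $F$, and have no edges between them otherwise.

\begin{lemma}[Cameron--da Silva--Huang--Vu\v{s}kovi\'c~\cite{CSHV18}]
\label{lem:blowup}
Suppose that $G$ is $\{\mathrm{cap},4\text{-}\mathrm{hole}\}$-free, has a hole,
and has no clique cutset. Among the triangle-free induced subgraphs of $G$ with
at least three vertices and no clique cutset, let $F$ be maximal. Then $G$
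consists of a clique blowup of $F$ and a possibly empty set of universal
vertices.
\end{lemma}

The second result is the ear theorem for triangle-free odd-signable graphs other
than the cube. It applies to $\{\mathrm{triangle},\mathrm{even\ hole}\}$-free
graphs, since these are odd-signable (give every edge weight $1$) and the cube
has a $4$-hole. We state only the part that we use.

\begin{lemma}[Conforti--Cornu\'ejols--Kapoor--Vu\v{s}kovi\'c~\cite{CCKV00}]
\label{lem:ears}
Let $F$ be a $\{\mathrm{triangle},\mathrm{even\ hole}\}$-free graph with at
least three vertices and no clique cutset. Then $F$ has induced subgraphs
$F_0\subset F_1\subset\cdots\subset F_d=F$, where $F_0$ is a hole, with the
following property. For each $i\in[d]$ there are consecutive vertices $x,y,z$ of
a hole of $F_{i-1}$ and an induced path $P$ from $x$ to $z$ such that
\begin{itemize}
\item the interior of $P$ is $V(F_i)\setminus V(F_{i-1})$;
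\item no interior vertex of $P$ has a neighbor in
$V(F_{i-1})\setminus\{x,y,z\}$; and
\item $y$ has an odd number of neighbors on $P$, and hence at least three.
\end{itemize}
\end{lemma}

From now on, fix $q\geq2$. The \emph{odd graph} $O$ is the Kneser graph
$K(2q+1,q)$: its vertices are the $q$-subsets of $[2q+1]$, and two of them are
adjacent if they are disjoint. Every vertex of $O$ has degree $q+1\geq3$. A
\emph{homomorphism} from $F$ to $O$ is a map $V(F)\to V(O)$ that sends edges to
edges.

\section{Coloring through the odd graph}\label{sec:coloring}

We begin with a standard property of $O$.

\begin{lemma}\label{lem:walk}
Any two distinct vertices $A,B$ of $O$ are joined by a walk of every odd length
$\ell\geq2q-1$.
\end{lemma}

\begin{proof}
Choose a neighbor $B'$ of $B$ that contains an element of $A\setminus B$. Then
$A$ can be turned into $B'$ by at most $q-1$ exchanges of one element. Two
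$q$-sets that differ by one exchange have a common neighbor, namely the
complement of their union. So there is a walk from $A$ through $B'$ to $B$ of
odd length at most $2q-1$. Lengthen it by going back and forth along an edge.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $F$ be a triangle-free graph with at least three vertices and no clique
cutset, in which every hole has odd length at least $2q+1$. Then $F$ has a
homomorphism to $O$.
\end{lemma}

\begin{proof}
We define a homomorphism $\phi$ on the graphs $F_0,\ldots,F_d$ of
Lemma~\ref{lem:ears} in turn. Take three consecutive vertices of $F_0$. Map the
middle one to any vertex of $O$, and the other two to distinct neighbors of that
vertex. Deleting the middle vertex from $F_0$ leaves a path of odd length at
least $2q-1$, so Lemma~\ref{lem:walk} extends $\phi$ to $F_0$.

Suppose that $\phi$ is defined on $F_{i-1}$, and take $x,y,z,P$ as in
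Lemma~\ref{lem:ears}. Let $x=z_0,z_1,\ldots,z_t=z$ be the neighbors of $y$ in
their order on $P$, so $t\geq2$. They cut $P$ into $t$ subpaths. Each subpath
forms a hole with $y$, and therefore has odd length at least $2q-1$. For
$j=1,\ldots,t-1$, let $\phi(z_j)$ be a neighbor of $\phi(y)$ other than
$\phi(z_{j-1})$ and $\phi(z_t)$. This is possible because $\phi(y)$ has at least
three neighbors. The two ends of each subpath now have distinct images, so
Lemma~\ref{lem:walk} extends $\phi$ along all of $P$. Every new edge of $F_i$
lies on $P$ or is one of the edges $yz_j$, so $\phi$ is a homomorphism on $F_i$.
\end{proof}

A \emph{set coloring} of a graph $F$ from $[k]$ assigns to each vertex a subset
of $[k]$, of any size, so that adjacent vertices receive disjoint sets. The next
lemma says that the sizes may be changed freely, as long as their sum does not
increase on any edge.

\begin{lemma}\label{lem:resize}
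Let $S$ be a set coloring of a graph $F$ from $[k]$, and let
$w\colon V(F)\to\{0,\ldots,k\}$ satisfy
\[
w(u)+w(v)\leq|S(u)|+|S(v)|\qquad\text{for every }uv\in E(F).
\]
Then $F$ has a set coloring $T$ from $[k]$ with $|T(v)|=w(v)$ for all $v$.
\end{lemma}

\begin{proof}
For each vertex $v$, list the colors of $S(v)$ in increasing order, followed by
the remaining colors of $[k]$ in decreasing order. Let $T(v)$ consist of the
first $w(v)$ colors of this list.

Suppose that $c\in T(u)\cap T(v)$ for some edge $uv$. Since $S(u)$ and $S(v)$
are disjoint, we may assume that $c\notin S(v)$. Then $T(v)$ contains $S(v)$ and
every color that is at least $c$. Also, $T(u)$ contains every color of $S(u)$
smaller than $c$, because these precede $c$ in the list of $u$. Hence
$T(u)\cup T(v)\supseteq S(u)\cup S(v)$, and
\[
w(u)+w(v)=|T(u)\cup T(v)|+|T(u)\cap T(v)|>|S(u)|+|S(v)|,
\]
a contradiction.
\end{proof}

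\begin{corollary}\label{cor:blowup}
If $F$ has a homomorphism $\phi$ to $O$, then every clique blowup $G$ of $F$
satisfies $\chi(G)\leq\omega(G)+\lceil\omega(G)/(2q)\rceil$.
\end{corollary}

\begin{proof}
Put $\omega=\omega(G)$, $s=\lceil\omega/(2q)\rceil$ and $k=\omega+s$, and let
$w(v)\leq\omega$ be the size of the bag of $v$. As $k\leq(2q+1)s$, we can split
$[k]$ into possibly empty blocks $I_1,\ldots,I_{2q+1}$ of size at most $s$. Let
$S(v)=\bigcup_{j\in\phi(v)}I_j$. For an edge $uv$, the sets $S(u)$ and $S(v)$
are disjoint and together contain all blocks but one, so
\[
|S(u)|+|S(v)|\geq k-s=\omega\geq w(u)+w(v).
\]
Take $T$ from Lemma~\ref{lem:resize} and color the bag of each vertex $v$ with
the colors of $T(v)$. This is a proper $k$-coloring of $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(n)=n+\lceil n/(2q)\rceil=\lceil\frac{2q+1}{2q}n\rceil$, and suppose that
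$G$ is a smallest counterexample to $\chi\leq f(\omega)$. Then $G$ has no clique
cutset, since colorings of the pieces could be permuted to agree on the cutset.
It has no universal vertex, since otherwise
$\chi(G)\leq f(\omega(G)-1)+1\leq f(\omega(G))$. It has a hole, since otherwise
$\chi(G)=\omega(G)$ by~\cite{Dir61}. A hole is triangle-free and has no clique
cutset, so a subgraph $F$ as in Lemma~\ref{lem:blowup} exists, and $G$ is a
clique blowup of $F$.

Every hole of $F$ is a hole of $G$, and so has odd length at least $2q+1$. By
Lemma~\ref{lem:hom}, $F$ has a homomorphism to $O$. Corollary~\ref{cor:blowup}
now gives $\chi(G)\leq f(\omega(G))$, a contradiction.

For equality we use the usual example, as in~\cite{CXX,DZ26,LSW26}. Let $G_m$ be
the clique blowup of $C_{2q+1}$ with all bags of size $m\geq1$. Two vertices of
one bag have the same closed neighborhood, so no hole contains both. Thus each
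hole of $G_m$ has exactly one vertex in every bag, and each vertex outside it
has three neighbors on it. Hence $G_m$ is cap-free and all its holes have length
$2q+1$. Its clique number is $2m$ and its stable sets have at most $q$ vertices,
so $\chi(G_m)\geq\lceil(2q+1)m/q\rceil=f(2m)$.
\end{proof}

The bound is therefore attained at every even clique number. The following
addition settles the odd ones. It saves one color exactly when
$\omega\equiv1\pmod{2q}$.

\begin{corollary}
Among the graphs in Theorem~\ref{thm:main} with clique number $n\geq1$, the
largest chromatic number is $g(n)=n+\lceil(n-1)/(2q)\rceil$.
\end{corollary}

\begin{proof}
We have $g(2m)=f(2m)$ and $g(2m+1)=f(2m)+1$. These values are attained by $G_m$
and by $G_m$ with a universal vertex added, where $G_0$ has no vertices. The
added vertex creates no hole and no cap.

Let $G$ be a smallest counterexample to $\chi\leq g(\omega)$. By
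Theorem~\ref{thm:main}, $\omega(G)$ is odd, say $\omega(G)=2m+1$. Since $g$ is
strictly increasing and $g(n)\geq n$, the first paragraph of the preceding proof
shows that $G$ is a clique blowup of a triangle-free graph. Choose one vertex
from each bag of size greater than $m$. No two such bags are adjacent, so the
chosen vertices form a stable set $I$. A maximum clique of $G$ is a union of at
most two bags, so it meets $I$. Hence $\omega(G-I)\leq2m$, and
Theorem~\ref{thm:main} gives $\chi(G)\leq f(2m)+1=g(2m+1)$, a contradiction.
\end{proof}

\end{document}
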